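\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Affl}{\mathbb A^1}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\hc}{h_{\mathrm c}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\DA}{DA}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
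\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The Motivic Picard--Lefschetz Formula\\ for Arbitrary Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the variation of motivic nearby cycles at an arbitrary isolated singularity, in any characteristic, as a residue followed by a boundary map on a normal crossing model. This removes the quasi-homogeneity hypothesis from a theorem of Azouri and Jacobsen, and yields their formula for all weights. For a semistable resolution of relative dimension $n$, the formula holds with coefficients in $\Z[1/n!]$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper proves a motivic Picard--Lefschetz formula with no hypothesis on the type of the singularity. Azouri and Jacobsen~\cite{AJ} gave such a formula for homogeneous singularities over a field, and for quasi-homogeneous ones under restrictions on the weights. Their singularities have a semistable reduction with two branches. We allow any configuration of branches and any multiplicities, and we can use an alteration in place of a resolution.

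Let $S$ be the affine line over a field $k$, with coordinate $t$, or the spectrum of a complete discrete valuation ring with residue field $k$ and uniformizer $t$. Let
\[
f\colon X\to S
\]
be flat and quasi-projective of relative dimension $n\ge1$, and smooth outside a closed point $o$ of the special fibre $X_\sigma$. We do not assume that $X$ is regular. Write $\Upsilon_f\one\in\DA(X_\sigma)$ for Ayoub's unipotent nearby cycles, in \'etale motives with rational coefficients, and $\Psi_f\one$ for the total nearby cycles~\cite{Ay07,Ay14}. The monodromy $N\colon\Upsilon_f\one\to\Upsilon_f\one(-1)$ determines, and is determined by, the \emph{variation}
\[
\var\colon o^*\Upsilon_f\one\to o^!\Upsilon_f\one(-1).
\]
A finite extension of $S$ turns $\Psi_f\one$ into the unipotent nearby cycles of the new family (Prop.~\ref{prop:unip}), so it is enough to treat $\Upsilon_f\one$.

Choose a normal crossing model $\pi\colon Y\to X$ (Def.~\ref{def:model}); one always exists. Let $D=\pi^{-1}(o)$ have irreducible components $D_i$, and let $m_i$ be the order of $t$ along $D_i$. Let $v\colon A\hookrightarrow D$ be the complement of the remaining components of $Y_\sigma$. The multiplicities define a distinguished triangle
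\begin{equation}\label{eq:Lambda}
\Lambda[-1]\xrightarrow{\ \partial\ }v_!\one_A\xrightarrow{(m_i)}\bigoplus_i\one_{D_i}\longrightarrow\Lambda .
\end{equation}
The cycle classes of the $D_i$, together with the function $t$, define an extension
\begin{equation}\label{eq:P}
\one\longrightarrow\cP\xrightarrow{\ \rho\ }\Lambda(-1)[-1]
\end{equation}
(Construction~\ref{const:P}). We call $\cP$ the \emph{Picard--Lefschetz motive} of the model. Let $\alpha$ be the extension of $\rho$ to symmetric powers by the Leibniz rule, and let $\beta$ be multiplication by $\partial$. We write $h$ and $\hc$ for cohomology and cohomology with compact support, as motives over $o$.

\begin{thm}[The general Picard--Lefschetz formula, Thm.~\ref{thm:main}]\label{thm:A}
Let $d\ge1$ be such that at most $d+1$ components of $Y_\sigma$ pass through any point, for instance $d=n$. There is a commutative diagram
\[
\begin{tikzcd}[column sep=1.7em]
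o^*\Upsilon_f\one \ar[rr,"\var"] \ar[d,"\pi^*"'] && o^!\Upsilon_f\one(-1)\\
h(D,\Sym^d\cP) \ar[r,"\alpha"] & h(D,\Sym^{d-1}\cP\otimes\Lambda)(-1)[-1] \ar[r,"\beta(-1)"] & \hc(A,\Sym^d\cP)(-1) \ar[u,"\pi_*"']
\end{tikzcd}
\]
in which $\pi^*$ is a split monomorphism and $\pi_*$ is a split epimorphism. Both are isomorphisms if $\pi$ is an isomorphism outside $o$.
\end{thm}

\begin{rmk}
Thm.~\ref{thm:main} also covers non-isolated singularities. It implies that $N^{n+1}=0$ for every family with smooth generic fibre (Cor.~\ref{cor:nilp}).
\end{rmk}

\paragraph{Proof strategy.}
In \S~\ref{sec:first} we pass from $X$ to $Y$, and prove the purity statements needed on $Y$, which may have quotient singularities. In \S~\ref{sec:second} we map $\cP$ to the nearby cycles of $Y$ through the Kummer motive. On $\cP$, the monodromy is a connecting morphism, equal to $\partial\circ\rho$ by construction. We then show that $\Sym^d\cP$ computes the nearby cycles with support in $D$. Since $N$ is a derivation, the formula follows.

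\paragraph{Quasi-homogeneous singularities.}
Suppose that $o$ is a regular $k$-point of $X$. Give positive integer weights $a_0,\dots,a_n$ to a regular system of parameters at $o$. Let $F\in k[T_0,\dots,T_n]$ be the initial form of $t$, and let $r$ be its weighted degree. Put
\[
D=\{F=w^r\}\subset\mathbb P(a_0,\dots,a_n,1),\qquad C=D\cap\{w=0\},\qquad A=D\setminus C.
\]
A weighted blowup gives a model with $d=1$, and Thm.~\ref{thm:A} takes the following form.

\begin{thm}[Thm.~\ref{thm:qh}]\label{thm:B}
Assume that $F$ has no critical point other than the origin. Then $o^*\Psi_f\one\simeq h(A)$ and $o^!\Psi_f\one\simeq\hc(A)$, and $-r\cdot\var$ is the composition of the localization maps
\[
h(A)\xrightarrow{\ \alpha_0\ }h(C)(-1)[-1]\xrightarrow{\beta_0(-1)}\hc(A)(-1).
\]
\end{thm}

In~\cite{AJ} the base is $\Affl_k$, the weights are pairwise coprime divisors of $r$, the hypersurface $C$ is smooth, and $2r$ is invertible in $k$. None of this is needed here. For $r=2$ we obtain the quadratic formula over any field (Cor.~\ref{cor:quad}), a case left open in~\cite{AJ}. It acquires a twist by the discriminant.

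The simpler shape of Thm.~\ref{thm:B} cannot persist in general. It forces $o^*N=0$, whereas the complex singularity $(x^2+y^3)(x^3+y^2)$ has monodromy of infinite order~\cite{AC}.

\begin{rmk}
The theorem of~\cite{AJ} is stated for the unipotent functor, but it should be read for the total one. For example, $f(x)=x^r$ has $\Upsilon_f\one=\one$, while $A=\{x^r=1\}$. We use the definitions of~\cite{AJ}, but not its theorems.
\end{rmk}

\paragraph{Integral coefficients.}
For a semistable resolution, the only denominators come from the symmetric powers.

\begin{thm}[Thm.~\ref{thm:int}, Cor.~\ref{cor:int}]\label{thm:C}
Let $S=\Affl_k$, and let $\pi$ be a strictly semistable resolution. Then Thm.~\ref{thm:A} holds for motives with coefficients in $\Z[1/d!]$, and the full monodromy is the exponential of $N$. For a homogeneous singularity, the formula for $r\cdot\var$ holds over $\Z$.
\end{thm}

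This too holds for non-isolated singularities, and in that generality every prime $\ell\le d$ has to be inverted (Prop.~\ref{prop:sharp}). We do not prove this optimality within the class of isolated singularities.

\paragraph{Historical context.}
The $\ell$-adic formula for quadratic singularities is Deligne's~\cite[Exp.~XV]{SGA7}. Illusie~\cite{Il} proved it by base change and blowup, and this method was carried over to motives in~\cite{Az,AJ}. Chuang~\cite{Ch} treats diagonal singularities $\ell$-adically. For functions homogeneous under a contracting $\Gm$-action, the stalk of the motivic nearby cycles is computed in~\cite{IS,DS}.

Two ideas that we use come from logarithmic geometry. The first is to describe nearby cycles by symmetric powers of a two-step complex. It is due to Steenbrink~\cite{St}. Shuklin~\cite{Sh} made it motivic, and applied it to limit motives of proper semistable degenerations over a field and to monodromy filtrations. The second is the theorem of Achinger and Ogus~\cite{AO} that the monodromy acts between consecutive cohomology sheaves of the Betti nearby cycles by the logarithmic Kodaira--Spencer class, of which $\partial$ is a variant. We build $\cP$ from the exceptional branches alone, using an extension by zero. This gives access to $o^!\Upsilon_f\one$, and to the variation as a morphism of motives, even when $\pi$ is only an alteration.

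\section{Preliminaries}

\subsection{Notations and conventions}

The base $S$ is as in the introduction, $\sigma=\Spec k$ is its origin or closed point, and $\eta=S\setminus\sigma$. We allow $t$ to be any function on $S$ with zero set $\sigma$, so that the same $t$ can be kept after a ramified base change. A \emph{family} is a flat quasi-projective morphism to $S$. It is \emph{strictly semistable} if it is Zariski locally smooth over some $\{x_0\cdots x_q=\varpi\}$, with $\varpi$ a uniformizer.

For a closed subset $T$ of a scheme, $\one_T$ also denotes the direct image of the unit motive of $T$. The cofibre of a map $\one\to M$ is written $M/\one$. All algebras are commutative.

\subsection{Singularities and normal crossing models}

\begin{defn}\label{def:nc}
The \emph{branches} of a family $g\colon Y\to S$ are the irreducible components of $Y_\sigma$. We call $g$ a \emph{normal crossing family} if $Y$ is normal, its branches are $\Q$-Cartier, and there are surjections
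\[
W'\xrightarrow{\ p\ }W\longrightarrow Y,
\]
the first finite and the second smooth, such that $W'$ is regular and the reduced preimages of the branches in $W'$ are regular divisors meeting transversally.
\end{defn}

The usual notion is the case $W'=W=Y$. The extra generality accommodates weighted blowups.

\begin{defn}\label{def:model}
Let $f\colon X\to S$ be a family, smooth outside a closed subset $Z\subset X_\sigma$. A \emph{model} of $(f,Z)$ is a projective morphism $\pi\colon Y\to X$ such that $g=f\circ\pi$ is a normal crossing family, $\pi^{-1}(Z)$ is a union of branches, and one of the following holds.
\begin{enumerate}
\item The map $\pi$ is an isomorphism over $X\setminus Z$. We then call it a \emph{resolution}.
\item The scheme $Y$ is regular, and is a disjoint union of alterations of the irreducible components of $X$.
\end{enumerate}
\end{defn}

Models always exist. Blow up $Z$, and apply de Jong's theorem~\cite[Thms.~4.1, 6.5]{dJ}, which provides a regular alteration whose reduced special fibre has strict normal crossings. Over $\Affl_k$ in characteristic zero, resolutions exist by Hironaka's theorem.

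\subsection{Motives}

Put $V=\one(-1)[-1]$ and $H=h(\Gm)=\one\oplus V$, where the splitting is given by $1\in\Gm$. An invertible function $x$ defines an algebra map $x^*\colon H\to\one$. Its restriction $[x]\colon V\to\one$ is the Kummer class of $x$.

We use the six operations on $\DA$, and the following facts from~\cite{Ay07,Ay14,CD}. For (M2), see~\cite[Prop.~11.1]{Ay14} and~\cite[App.~B]{PL}.
\begin{itemize}
\item[(M1)] Direct images and exceptional inverse images preserve colimits. Pullback along a surjection of finite type is conservative. Direct images commute with regular base change and with finite extensions of a ground field.
\item[(M2)] On every scheme of finite type over $S$, we have $\Hom(\one,\one(a)[c])=0$ if $a<0$, or if $a=0$ and $c<0$. The ring $\End(\one)$ consists of the locally constant $\Q$-valued functions.
\item[(M3)] We have $[xy]=[x]+[y]$, and the symmetry of $V\otimes V$ is $-1$. If $x$ cuts out a regular divisor $i$ in a regular scheme, with complement $j$, then $x^*\colon H\to i^*j_*\one$ is an isomorphism (absolute purity). The same then holds for a unit times a positive power of $x$.
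\item[(M4)] The map $\one\to p_*\one$ has a retraction if $p$ is a finite surjection onto a normal scheme~\cite[\S~3.3]{CD}. It also has one if $p$ is a projective alteration between regular schemes, namely the Gysin map divided by the degree.
\end{itemize}

\subsection{The Kummer motive and nearby cycles}

The Kummer motive on $\eta$ is defined by the triangle
\[
V\xrightarrow{[t]}\one\longrightarrow\cK\xrightarrow{\ b\ }\one(-1).
\]
Let $\cL=\one\otimes_H\one$, formed along $t^*$ and $1^*$, and let $\kappa\colon\cK\to\cL$ be the natural map. Since $H$ is the free algebra on $V$, the algebra $\cL$ is free on the pointed object $\cK$. It is therefore Ayoub's logarithm motive.

For a family $f$, let $i$ and $j$ be the inclusions of $X_\sigma$ and $X_\eta$. Put $\chi_f=i^*j_*$. The unipotent nearby cycles functor is
\[
\Upsilon_fM=\chi_f(M\otimes f_\eta^*\cL)
\]
\cite[Thm.~11.14]{Ay14}. It commutes with smooth pullback and projective pushforward. Writing $\cL$ as a bar construction and using (M1), we get
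\begin{equation}\label{eq:bar}
\Upsilon_f\one\simeq\chi_f\one\otimes_H\one ,
\end{equation}
where $H$ acts on $\chi_f\one$ through $t^*$. In particular, $\Upsilon_f\one=\one$ for smooth $f$, by (M3).

To define total nearby cycles, first complete $S$ at $\sigma$; by (M1) this does not change $\Upsilon_f\one$. For a finite extension of traits $S'\to S$, with base change $f'$, there is a comparison map
\begin{equation}\label{eq:comp}
(\Upsilon_fM)|_{X_{\sigma'}}\longrightarrow\Upsilon_{f'}(M|_{X_{\eta'}}).
\end{equation}
The motive $\Psi_f\one$ is the colimit of the $\Upsilon_{f'}\one$ along a tower of extensions containing compatible roots of $t$ of all orders. The tower of these roots alone gives the functor of~\cite{Ay07} when $S=\Affl_k$. Larger towers also see the wild monodromy, as in~\cite[\S~10]{Ay14}.

We call $f$ \emph{unipotent} if \eqref{eq:comp} is an isomorphism for $M=\one$ and every $S'$. If $f'$ is unipotent, then $\Psi_f\one=\Upsilon_{f'}\one$ for every tower through $S'$. Here we suppress the extension of the residue field.

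\subsection{Monodromy and variation}

The monodromy is induced by a derivation $N\colon\cL\to\cL(-1)$ such that
\begin{equation}\label{eq:N}
N\circ\kappa=\bigl(\cK\xrightarrow{\ b\ }\one(-1)\to\cL(-1)\bigr);
\end{equation}
see~\cite[\S~11]{Ay14} and~\cite[Rmk.~3.8]{BGV}. As $\chi_f$ is lax monoidal, $N$ is a derivation of the algebra $\Upsilon_f\one$. It commutes with \eqref{eq:comp}, because we keep the same $t$. If $t=s^r$, then $[t]=r[s]$, so the operator formed with $s$ is $rN$.

The following definition of the variation is that of~\cite{AJ}.

\begin{prop}\label{prop:var}
Let $f$ be smooth outside $z\colon Z\hookrightarrow X_\sigma$. There is a unique map $\var\colon z^*\Upsilon_f\one\to z^!\Upsilon_f\one(-1)$ such that $N$ is the composition
\[
\Upsilon_f\one\to z_*z^*\Upsilon_f\one\xrightarrow{z_*\var}z_*z^!\Upsilon_f\one(-1)\to\Upsilon_f\one(-1).
\]
\end{prop}

\begin{proof}
By adjunction, $\var$ amounts to a lift of $N$ along the last arrow. By localization, the obstruction to a lift and its ambiguity come from groups $\Hom(\one,\one(-1)[c])$ on $X_\sigma\setminus Z$. These vanish by (M2).
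\end{proof}

\section{First reduction: to a normal crossing family}\label{sec:first}

\subsection{Passing to a model}

\begin{prop}\label{prop:retract}
Let $\pi$ be a model of $(f,Z)$. The natural algebra map $\Upsilon_f\one\to\pi_{\sigma*}\Upsilon_g\one$ has a retraction $\tr$, and both maps commute with $N$. They are isomorphisms if $\pi$ is a resolution.
\end{prop}

\begin{proof}
Apply $\Upsilon_f$ to $\one\to\pi_{\eta*}\one$ and to its retraction. The latter is the inverse for a resolution, and is given by (M4) otherwise. The isomorphism $\Upsilon_f\pi_{\eta*}\simeq\pi_{\sigma*}\Upsilon_g$ comes from the projection formula and proper base change. It is natural in $\cL$, so it commutes with $N$.
\end{proof}

\subsection{Purity on a normal crossing family}

Let $g\colon Y\to S$ be a normal crossing family with branches $D_i$. Let $j_i$ be the inclusion of $Y\setminus D_i$, and put $\cJ_i=j_{i*}\one$. For a set $J$ of indices put $D_J=\bigcap_{i\in J}D_i$, with $D_\emptyset=Y$. Let $\mathcal T_i\subset\DA(Y)$ be the thick subcategory generated by the Tate twists of the $\one_{D_J}$ with $i\notin J$. It is closed under tensor products.

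\begin{lem}\label{lem:purity}\leavevmode
\begin{enumerate}
\item If $x$ is a local equation of a positive multiple of $D_i$, then $x^*\colon H\to\cJ_i$ is an isomorphism on $D_i$. There is a unique isomorphism
\[
\res_i\colon\cJ_i/\one\xrightarrow{\sim}\one_{D_i}(-1)[-1]
\]
such that $\res_i\circ[x]=\ord_{D_i}(x)$ for all such $x$.
\item For $M\in\mathcal T_i$, the map $M\otimes\cJ_i\to j_{i*}j_i^*M$ is an isomorphism.
\item The product map $\bigotimes_i\cJ_i\to j_*\one$, taken over all branches, is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
Work on an open set where $x$ is defined. Let $\theta(M)$ be the restriction to $D_i$ of
\[
M\otimes H\xrightarrow{\id\otimes x^*}M\otimes\cJ_i\longrightarrow j_{i*}j_i^*M.
\]
It is natural in $M$, and commutes with smooth pullback and finite pushforward. We claim that it is invertible for $M=\one_{D_J}$ with $i\notin J$, and hence on $\mathcal T_i$.

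By (M1) we may check this on $W$. There, by (M4) and the projection formula, $M$ is a retract of $p_*\one_{D'_J}$, where $D'_J$ is the reduced preimage of $D_J$ in $W'$. The scheme $D'_J$ is regular. On it, $x$ is locally a unit times a power of an equation of the regular divisor $D'_{J\cup\{i\}}$. The claim now follows from (M3).

The case $M=\one$ gives the first assertion of (1). The general case then gives (2), which is trivial away from $D_i$. Next, the local isomorphisms
\[
[x]/\ord_{D_i}(x)\colon\one_{D_i}(-1)[-1]\to\cJ_i/\one
\]
do not depend on $x$. Indeed, two choices of $x$ have powers which differ by a unit, and the class of a unit factors through $\one$. These isomorphisms glue uniquely, since the mapping spaces are discrete by (M2). This proves (1).

By (1), any tensor product of the $\cJ_l$ with $l\ne i$ lies in $\mathcal T_i$. So (3) follows from (2), adding one branch at a time.
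\end{proof}

Now choose a set $I$ of branches. Let $D$ be their union, and let $B$ be the union of the other branches. Write
\[
\iota\colon D\hookrightarrow Y_\sigma,\qquad v\colon A=Y_\sigma\setminus B\hookrightarrow Y_\sigma,\qquad\cJ_I=\bigotimes_{i\in I}\cJ_i.
\]
Thus $A$ is an open subset of $D$. We omit restrictions from $Y$ to $Y_\sigma$ from the notation. The next lemma is a variant of~\cite[Thm.~3.3.44]{Ay07}.

\begin{lem}\label{lem:support}
For $M=\cJ_I$ and for $M=\Upsilon_g\one$, we have $\iota^!(M\otimes\one_B)=0$. Moreover, $\Upsilon_g\one\otimes\one_D\simeq v_*v^*\Upsilon_g\one$.
\end{lem}

\begin{proof}
Fix $i\in I$. By Mayer--Vietoris for closed covers, $\one_B\in\mathcal T_i$. If $M$ is $\cJ_I$ or $j_*\one$, then $M\otimes\one_B=M'\otimes\cJ_i$ with $M'\in\mathcal T_i$. By Lemma~\ref{lem:purity}(2), this is a direct image from $Y\setminus D_i$, so its exceptional restriction to $D_i$ vanishes.

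By \eqref{eq:bar}, $\Upsilon_g\one$ is built by colimits from twists and shifts of $\chi_g\one$. Hence the same vanishing holds for $M=\Upsilon_g\one$. Exceptional restrictions to the members of a finite closed cover are jointly conservative, which proves the first assertion. The second follows by exchanging the roles of $D$ and $B$.
\end{proof}

\subsection{Recovering the total nearby cycles}

\begin{prop}\label{prop:unip}\leavevmode
\begin{enumerate}
\item A strictly semistable family is unipotent.
\item Let $p\colon X_1\to X$ be a morphism of families. Suppose that $p$ is smooth and surjective, or that $p$ is projective and $\one\to p_{\eta*}\one$ has a retraction. If $X_1$ is unipotent, then so is $X$.
\item Every family with smooth generic fibre becomes unipotent after a finite extension of the completion of $S$.
\end{enumerate}
\end{prop}

\begin{proof}
The map \eqref{eq:comp} is natural in $M$, and commutes with smooth pullback and projective pushforward. This gives (2), and reduces (1) to the family $x_0\cdots x_q=\varpi$.

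After base change and rescaling $x_0$, this family becomes $x_0\cdots x_q=\varpi'^{\,e}$. That is a normal crossing family, with finite cover $y_0\cdots y_q=\varpi'$ given by $x_i=y_i^e$. Apply Lemma~\ref{lem:support} to both families, with $D$ a single branch. On $D$, both sides of \eqref{eq:comp} are direct images from $A$. On $A$ the families are smooth, so the map is an isomorphism. This proves (1).

For (3), extend $S$ so that the components of $X_\eta$ are geometrically irreducible. By (2) we may assume that $X$ is irreducible. After a further finite extension, $X$ has a strictly semistable projective alteration~\cite[Thm.~6.5]{dJ}. Now use (1), (2) and (M4).
\end{proof}

\section{Second reduction: to the Picard--Lefschetz motive}\label{sec:second}

We keep the notation of Lemma~\ref{lem:support}, and put $m_i=\ord_{D_i}(t)$. Fix $d\ge1$ such that no point lies on more than $d+1$ branches. Define $\Lambda$ and $\partial$ by \eqref{eq:Lambda}, with the sum taken over $I$.

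\subsection{Computations}

\begin{const}\label{const:P}
Let $\cG$ be the pushout of the maps $\one\to\cJ_i$, for $i\in I$. The residues give a cofibre sequence
\[
\one\longrightarrow\cG\xrightarrow{\res}\bigoplus_{i\in I}\one_{D_i}(-1)[-1].
\]
The cofibre of the natural map $\cG\to\cJ_I$ is an iterated extension of the objects $\one_{D_J}(-|J|)[-|J|]$, with $J\subset I$ and $|J|\ge2$. On $Y\setminus B$ we have $\cJ_I=j_*\one$. So by (M2), the class $[t]\colon V\to j_*\one$ lifts there to $\cG$, uniquely up to a contractible choice. Restricting to $A$ and using adjunction, we get a map $\tau\colon v_!V\to\cG$ on $Y_\sigma$. The \emph{Picard--Lefschetz motive} is its cofibre:
\begin{equation}\label{eq:defP}
v_!V\xrightarrow{\ \tau\ }\cG\longrightarrow\cP\xrightarrow{\ b_Y\ }v_!\one(-1).
\end{equation}
It is pointed by $\one\to\cG\to\cP$.
\end{const}

Near a point of $A$ lying on exactly the branches $D_0,\dots,D_q$, we can write
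\begin{equation}\label{eq:local}
t^e=x_0\cdots x_q,\qquad\operatorname{div}(x_i)=em_iD_i,
\end{equation}
for some $e\ge1$. By uniqueness of the lift, $\tau=\frac1e\sum_i[x_i]$ there. It follows from Lemma~\ref{lem:purity}(1) and (M2) that $\res\circ\tau=(m_i)$. Passing to cofibres, $\res$ induces a map $\rho\colon\cP\to\Lambda(-1)[-1]$ with fibre $\one$. This is the extension \eqref{eq:P}.

To fix the sign, rotate \eqref{eq:Lambda} twice and cancel the two resulting minus signs. We get the distinguished triangle
\[
v_!\one[-1]\xrightarrow{(m_i)[-1]}\bigoplus_i\one_{D_i}[-1]\longrightarrow\Lambda[-1]\xrightarrow{\ \partial\ }v_!\one.
\]
The triple $(\id,\res,\rho)$ is a morphism from \eqref{eq:defP} to the twist of this triangle. Hence
\begin{equation}\label{eq:key}
b_Y=\partial(-1)\circ\rho .
\end{equation}

\begin{const}\label{const:ab}
Let $\mathrm{in}\colon\Sym^d\cP\to\cP^{\otimes d}$ and $\mathrm{pr}\colon\cP^{\otimes d}\to\Sym^d\cP$ split the symmetrizing idempotent. The point of $\cP$ induces a map
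\[
\epsilon\colon\Sym^{d-1}\cP\xrightarrow{\mathrm{in}}\cP^{\otimes(d-1)}\otimes\one\to\cP^{\otimes d}\xrightarrow{\mathrm{pr}}\Sym^d\cP.
\]
Define
\begin{align*}
\alpha&=d\cdot(\mathrm{pr}\otimes\rho)\circ\mathrm{in}\colon\ \Sym^d\cP\to\Sym^{d-1}\cP\otimes\Lambda(-1)[-1],\\
\beta&=\epsilon\otimes\partial\colon\ \Sym^{d-1}\cP\otimes\Lambda[-1]\to\Sym^d\cP\otimes v_!\one=v_!v^*\Sym^d\cP .
\end{align*}
Let $\nu\colon\Sym^d\cP\to\Sym^d\cP(-1)$ be $\beta(-1)\circ\alpha$ followed by the counit $v_!v^*\to\id$.
\end{const}

Let $\nu_1$ be the composition
\[
\cP\xrightarrow{\ b_Y\ }v_!\one(-1)\to\one(-1)\to\cP(-1).
\]
Since $b_Y$ vanishes on $\cG$, we have $\nu_1^2=0$. Write $\nu^{(a)}$ for $\nu_1$ acting on the $a$th factor of $\cP^{\otimes d}$. By \eqref{eq:key} and symmetry,
\begin{equation}\label{eq:nu}
\nu=\bigl(\nu^{(1)}+\dots+\nu^{(d)}\bigr)\big|_{\Sym^d\cP}.
\end{equation}

We now compare $\cP$ with the nearby cycles. The definition of $\tau$ provides the left square in a morphism of triangles
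\begin{equation}\label{eq:toK}
\begin{tikzcd}
v_!V\ar[r,"\tau"]\ar[d] & \cG\ar[r]\ar[d] & \cP\ar[r,"b_Y"]\ar[d] & v_!\one(-1)\ar[d]\\
\chi_gV\ar[r,"{[t]}"] & \chi_g\one\ar[r] & \chi_g\cK\ar[r,"b"] & \chi_g\one(-1).
\end{tikzcd}
\end{equation}
Composing with $\kappa$ gives a pointed map $\phi_1\colon\cP\to\Upsilon_g\one$. Using the product of $\Upsilon_g\one$, put
\[
\phi\colon\Sym^d\cP\xrightarrow{\mathrm{in}}\cP^{\otimes d}\xrightarrow{\phi_1^{\otimes d}}(\Upsilon_g\one)^{\otimes d}\longrightarrow\Upsilon_g\one .
\]

\begin{prop}\label{prop:sym}\leavevmode
\begin{enumerate}
\item We have $N\circ\phi=\phi(-1)\circ\nu$.
\item The map $\phi$ is an isomorphism on $A$.
\item For $M=\Sym^d\cP$ and for $M=\Upsilon_g\one$, the natural map $v_!v^*M\to\iota_*\iota^!M$ is an isomorphism. Consequently, $\iota^!\phi$ is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{eq:N} and the right square of \eqref{eq:toK}, we have $N\circ\phi_1=\phi_1(-1)\circ\nu_1$. Now use the Leibniz rule and \eqref{eq:nu}.

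(2) It suffices to work locally on each stratum. Take equations \eqref{eq:local}, and restrict all objects to $D_0\cap\dots\cap D_q$. By Lemma~\ref{lem:purity}, the algebra map
\[
(x_0,\dots,x_q)^*\colon H^{\otimes(q+1)}\to\chi_g\one
\]
is an isomorphism. The isogeny
\[
(t,x_1,\dots,x_q)\mapsto\bigl(t^e/(x_1\cdots x_q),x_1,\dots,x_q\bigr)
\]
of $\Gm^{q+1}$ acts invertibly on $H^{\otimes(q+1)}$, because the $e$th power map acts on $V$ by $e$. Thus $(t,x_1,\dots,x_q)^*$ is also an isomorphism. By \eqref{eq:bar}, so is
\begin{equation}\label{eq:torus}
(x_1,\dots,x_q)^*\colon H^{\otimes q}\to\Upsilon_g\one .
\end{equation}

On the other hand, the classes $[x_i]$ identify $\cG$ with $\one\oplus V^{\oplus(q+1)}$, and $\tau=\frac1e\sum_i[x_i]$. So $[x_1],\dots,[x_q]$ identify $\cP$ with $\one\oplus V^{\oplus q}$. By (M3), $\Sym^aV=0$ for $2\le a\le d$. As $q\le d$, we get
\[
\Sym^d\cP=\bigoplus_{Q\subset\{1,\dots,q\}}V^{\otimes Q}=H^{\otimes q}.
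\]
On the summand indexed by $Q$, the map $\phi$ is the product of the $[x_i]$ with $i\in Q$. Hence $\phi$ is the isomorphism \eqref{eq:torus}.

(3) On $B$ we have $\cP=\cG$. A point of $B$ lies on $q\le d$ branches of $D$. On its stratum, locally, $\cG=\one\oplus V^{\oplus q}$ and $\cJ_I=H^{\otimes q}$. The computation in (2) shows that the product map $\Sym^d\cG\to\cJ_I$ is an isomorphism on $B$.

By Lemma~\ref{lem:support}, we therefore have $\iota^!(M\otimes\one_B)=0$ for both choices of $M$. Apply $\iota_*\iota^!$ to the cofibre sequence
\[
v_!v^*M\to M\to M\otimes\one_B,
\]
whose first term is supported on $D$. This gives the first assertion, and the second follows from (2).
\end{proof}

\subsection{Proof of the main theorem}

Let $\pi$ be a model of $(f,Z)$, and take $D=\pi^{-1}(Z)$ above. For $M\in\DA(Y_\sigma)$, define motives over $Z$ by
\[
h(D,M)=(\pi|_D)_*(M|_D),\qquad\hc(A,M)=(\pi|_A)_!(M|_A).
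\]

\begin{thm}[The general Picard--Lefschetz formula]\label{thm:main}
Let $f\colon X\to S$ be a family, smooth outside a closed subset $z\colon Z\hookrightarrow X_\sigma$, and let $\pi$ be any model. There are a split monomorphism and a split epimorphism
\[
\pi^*\colon z^*\Upsilon_f\one\to h(D,\Sym^d\cP),\qquad\pi_*\colon\hc(A,\Sym^d\cP)\to z^!\Upsilon_f\one
\]
such that
\[
\var=\pi_*(-1)\circ\beta(-1)\circ\alpha\circ\pi^*.
\]
If $\pi$ is a resolution, then $\phi$, $\pi^*$ and $\pi_*$ are isomorphisms.
\end{thm}

\begin{proof}
Write $M=\Sym^d\cP$, and let $v'$ be the inclusion of $Y_\sigma\setminus D$. We have $v'^*M=\one$. Since $\iota^!\phi$ is an isomorphism, the square
\[
\begin{tikzcd}
M\ar[r,"\phi"]\ar[d] & \Upsilon_g\one\ar[d]\\
v'_*\one\ar[r] & v'_*v'^*\Upsilon_g\one
\end{tikzcd}
\]
is cartesian. Consider the algebra map $\pi_\sigma^*\Upsilon_f\one\to\Upsilon_g\one$. As $f$ is smooth outside $Z$, its restriction along $v'$ is the unit map. The square therefore gives a canonical lift of it to $M$. Let
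\[
\lambda\colon\Upsilon_f\one\to\pi_{\sigma*}M
\]
be the adjoint of this lift, and put $\lambda'=\tr\circ\pi_{\sigma*}\phi$. By Prop.~\ref{prop:retract} and Prop.~\ref{prop:sym}(1),
\begin{equation}\label{eq:Nf}
\lambda'\circ\lambda=\id,\qquad N^q=\lambda'(-q)\circ\pi_{\sigma*}(\nu^q)\circ\lambda\quad(q\ge1).
\end{equation}

Proper base change and Prop.~\ref{prop:sym}(3) give
\[
z^*\pi_{\sigma*}M=h(D,M),\qquad z^!\pi_{\sigma*}M=(\pi|_D)_*\iota^!M=\hc(A,M).
\]
Define $\pi^*=z^*\lambda$ and $\pi_*=z^!\lambda'$. They are split by \eqref{eq:Nf}.

The target of $\alpha$ is supported on $D$, so $\alpha$ factors uniquely through $\iota_*\iota^*M$. By its definition, $\pi_{\sigma*}\nu$ is then the composition
\[
\pi_{\sigma*}M\to z_*h(D,M)\xrightarrow{\beta(-1)\circ\alpha}z_*\hc(A,M)(-1)\to\pi_{\sigma*}M(-1),
\]
whose outer arrows are the unit and counit for $z$. Insert this in \eqref{eq:Nf} with $q=1$, and use the naturality of the unit and counit. We find that $\pi_*(-1)\circ\beta(-1)\circ\alpha\circ\pi^*$ has the property which characterizes $\var$ in Prop.~\ref{prop:var}.

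If $\pi$ is a resolution, then $g$ is smooth outside $D$. The bottom arrow of the square is then an isomorphism, and so are $\phi$, $\lambda$ and $\lambda'$.
\end{proof}

\begin{cor}\label{cor:nilp}
We have $N^{d+1}=0$ on $\Upsilon_f\one$. For every family of relative dimension $n\ge1$ with smooth generic fibre, $N^{n+1}=0$.
\end{cor}

\begin{proof}
By \eqref{eq:nu}, $\nu$ is the restriction of a sum of $d$ commuting operators of square zero. So $\nu^{d+1}=0$, and \eqref{eq:Nf} applies. For the second assertion, take $Z=X_\sigma$ and a regular model.
\end{proof}

\section{The formula for a quasi-homogeneous singularity}\label{sec:qh}

In this section $t$ vanishes to order one on $S$, and $f$ is smooth outside a $k$-point $o\in X_\sigma$. We write $S_r\to S$ for the extension $s^r=t$, and $f_r\colon X_r\to S_r$ for the base change of $f$.

\subsection{A model by weighted blowup}

\begin{defn}\label{def:qh}
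We call $o$ \emph{quasi-homogeneous of degree $r\ge1$} if it has an affine neighbourhood $\Spec R$ with a decreasing multiplicative filtration by ideals $I_m$ such that:
\begin{enumerate}
\item $I_m=R$ for $m\le0$, and $I_1$ is the ideal of $o$;
\item the Rees algebra $\cR=\bigoplus_{m\in\Z}I_mu^{-m}\subset R[u^{\pm1}]$ is finitely generated over $R$;
\item $t\in I_r$, and its class $F\in\gr^rR$ defines a map $\Spec\gr R\to\Affl_k$ which is smooth outside the vertex.
\end{enumerate}
With $w$ a variable of degree one, we then put
\[
D=\Proj\,(\gr R)[w]/(F-w^r),\qquad C=\{w=0\},\qquad A=D\setminus C=\{F=1\}.
\]
\end{defn}

\begin{ex}
In the situation of Thm.~\ref{thm:B}, let $I_m$ be generated by the monomials of weight at least $m$ in the chosen parameters. Then $\gr R=k[T_0,\dots,T_n]$, and the definition is satisfied.

This includes the singularities of~\cite[\S~2.2]{AJ}. There $r$ is invertible in $k$, and $F(y_0^{a_0},\dots,y_n^{a_n})$ defines a smooth projective hypersurface. By Euler's identity this polynomial has no nonzero critical point, and by the chain rule neither does $F$.
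\end{ex}

The variation is local at $o$, so we assume $X=\Spec R$.

\begin{prop}\label{prop:blowup}
The pair $(f_r,o)$ has a resolution $Y\to X_r$ with exceptional locus $D$, such that $D\cap B=C$, no three branches meet, and $Y\setminus B$ is smooth over $S_r$. Moreover, $f_r$ is unipotent.
\end{prop}

\begin{proof}
Give $u$ degree $-1$, and put $y=tu^{-r}\in\cR$. Consider the map
\[
\Spec\cR\to\Spec\mathcal O(S)[u,y]/(u^ry-t)
\]
outside the common zeros of the elements of positive degree. Over $u\ne0$ it is $f\times\id$ on $(X\setminus o)\times\Gm$. Over $u=0$ it is $F$ outside the vertex. Since $u$ is a nonzerodivisor in both rings, the local flatness criterion shows that the map is flat. It is therefore smooth.

Put $\cR'=\cR[w]/(w^r-y)$ and $s=uw$. Then $\cR'_0=R[s]/(s^r-t)$ is the ring of $X_r$. Let $W'\subset\Spec\cR'$ be the complement of the common zeros of the elements of positive degree. By base change, $W'$ is smooth over
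\[
\Spec\mathcal O(S_r)[u,w]/(uw-s).
\]
Thus $W'$ is strictly semistable over $S_r$, and its special fibre is the union of the smooth divisors $u=0$ and $w=0$.

Let $Y=\Proj\cR'_{\ge0}=W'/\Gm$. It is projective over $X_r$. It is an isomorphism outside $o$, where $\cR'=\cR'_0[u^{\pm1}]$. For sufficiently divisible $c$, it is covered by the charts $\Spec\cR'[1/\xi]_0$ with $\xi\in\cR'_c$. The Veronese subrings
\[
\bigoplus_{m\in\Z}\cR'[1/\xi]_{mc}=\cR'[1/\xi]_0[\xi^{\pm1}]
\]
define a $\Gm$-torsor $W\to Y$ and a finite surjection $W'\to W$. The schemes $W$ and $Y$ are normal and flat over $S_r$, since their rings are direct summands of those of $W'$.

The divisors $u=0$ and $w=0$ of $W'$ are the reduced preimages of $D$ and $B$. On the chart of $\xi$, these subsets are cut out by $u^c\xi$ and $w^c/\xi$, respectively. Hence $Y$ is a normal crossing family with $D\cap B=C$, and no three branches meet. The open set $Y\setminus B$ is the slice $w=1$ of $W'$, which is smooth over $S_r$.

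Finally, Prop.~\ref{prop:unip} and (M4) show in turn that $W'$, $W$, $Y$ and $X_r$ are unipotent.
\end{proof}

\subsection{The variation}

Let $\beta_0$ be defined by the distinguished localization triangle
\[
\one_C[-1]\xrightarrow{\ \beta_0\ }v_!\one\to\one_D\to\one_C .
\]
As $D$ may be singular, the residue $\alpha_0\colon v_*\one\to\one_C(-1)[-1]$ needs a normalization. We require that
\begin{equation}\label{eq:norm}
\alpha_0\circ[w^c/\xi]=c
\end{equation}
on the chart of every element $\xi$ of degree $c$. The proof below shows that there is exactly one such map, and that its fibre is $\one_D$. If $\Gm$ acts freely on the punctured cone over $D$, as it does in~\cite{AJ}, then $(D,C)$ is a smooth pair and $\alpha_0$ is the usual residue.

\begin{thm}\label{thm:qh}
Let $o$ be quasi-homogeneous of degree $r$. Then $\Psi_f\one=\Upsilon_{f_r}\one$, and there is a commutative diagram
\[
\begin{tikzcd}
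o^*\Psi_f\one\ar[rr,"-r\cdot\var"]\ar[d,"\simeq"'] && o^!\Psi_f\one(-1)\\
h(A)\ar[r,"\alpha_0"] & h(C)(-1)[-1]\ar[r,"\beta_0(-1)"] & \hc(A)(-1).\ar[u,"\simeq"']
\end{tikzcd}
\]
\end{thm}

\begin{proof}
The first assertion holds because $f_r$ is unipotent. Apply Thm.~\ref{thm:main} to the resolution of Prop.~\ref{prop:blowup}, with $d=1$. Then $\cP\simeq\Upsilon_g\one$, $\alpha=\rho$ and $\beta=\partial$. Since $g$ is smooth along $A$, we have $\cP|_A=\one$. Lemma~\ref{lem:support} gives $\cP|_D=v_*\one$. This yields the vertical isomorphisms.

The branches of $D$ are disjoint, and $t=s^r$ has order $r$ along each. So the middle map of \eqref{eq:Lambda} is $r$ times the natural map $v_!\one\to\one_D$. Therefore
\[
\Lambda=\one_C,\qquad r\partial=\beta_0.
\]

It remains to identify $\rho\colon v_*\one\to\one_C(-1)[-1]$, whose fibre is $\one_D$. By (M2), every map with this source and target is $\rho$ times a locally constant function on $C$. On the chart of $\xi$, put $x=u^c\xi$ and $x'=w^c/\xi$. Then $xx'=s^c$, and $x'$ is invertible outside $B$. So $x$ has order $c$ along $D$, and $\rho\circ[x]=c$.

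The class $[t]=r[s]$ vanishes in $\Upsilon_g\one$, hence $[x']=-[x]$ there. Under $\Upsilon_g\one|_D=v_*\one$, the class $[x']$ is the Kummer class of the function $w^c/\xi$ on $A$. We conclude that $\rho\circ[w^c/\xi]=-c$. Thus $-\rho$ is the unique map satisfying \eqref{eq:norm}, and
\[
r\cdot\var=r\partial(-1)\circ\rho=-\beta_0(-1)\circ\alpha_0.\qedhere
\]
\end{proof}

\subsection{Quadratic singularities}

Let all weights be one, and let $F$ be a quadratic form in $n+1\ge2$ variables with non-degenerate polar form. The field $k$ is arbitrary. One of the smooth quadrics $C$ and $D$ has even dimension $2m$. Let $L_1$ and $L_2$ be the classes of its two rulings over $\bar k$. Let $\varepsilon$ be the rank one Artin motive given by the sign of the Galois action on $\{L_1,L_2\}$.

\begin{cor}\label{cor:quad}
We have
\[
o^*\Psi_f\one\simeq\one\oplus\varepsilon(-\lceil n/2\rceil)[-n],\qquad
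o^!\Psi_f\one\simeq\varepsilon(-\lfloor n/2\rfloor)[-n]\oplus\one(-n)[-2n].
\]
If $n$ is even, then $\var=0$. If $n=2m+1$, then $-\var$ is the projection onto $\varepsilon(-m-1)[-n]$ followed by its inclusion, with the normalizations given in the proof.
\end{cor}

\begin{proof}
The rational motive of a smooth quadric is the sum of the Tate motives given by the powers of the hyperplane class and, in dimension $2m$, of a summand $\varepsilon(-m)[-2m]$ given by $\delta=L_1-L_2$. This can be checked over a finite splitting field, where the quadric is cellular.

The restriction $h(D)\to h(C)$ preserves the powers of the hyperplane class, and the Gysin map $h(C)(-1)[-2]\to h(D)$ raises their exponents by one. Whichever of the two maps is defined on $\delta$ kills it, because rational cycle classes on an odd-dimensional quadric are detected by their degrees. The localization triangles now give both decompositions.

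If $n$ is even, the restriction map is split surjective, so $\beta_0=0$. If $n$ is odd, define the projection $\mu_1$ by $\alpha_0=\delta(-1)[-1]\circ\mu_1$, and the inclusion by $\mu_2=\frac12\beta_0\circ\delta[-1]$. Over $\bar k$ the latter is the boundary of $L_1$, since $L_1+L_2$ comes from $D$. Thm.~\ref{thm:qh} reads $-2\var=2\,\mu_2(-1)\circ\mu_1$.
\end{proof}

\section{The formula with integral coefficients}\label{sec:int}

Let $S=\Affl_k$, with coordinate $t$, and fix $d\ge1$. In this section, motives are modules over the motivic cohomology spectrum with coefficients in $\Z[1/d!]$~\cite{Sp}. They have the six operations, direct images and exceptional inverse images preserve colimits, and rationalization gives $\DA$. Fact (M2) holds on smooth $k$-schemes, with $\Z[1/d!]$ in place of $\Q$. Fact (M3), without its last sentence, holds for smooth pairs. We define $\cL=\one\otimes_H\one$ and $\Upsilon_f$ by the same formulas as before.

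With these coefficients, the monodromy is a coaction of the algebra $\Gamma=\one\otimes_H\one$, formed along $1^*$ on both sides. An algebra map from $\cL$ is a path between the algebra maps $t^*$ and $1^*$ out of $H$. An algebra map from $\Gamma$ is a loop at $1^*$. Concatenation defines an algebra map $T\colon\cL\to\cL\otimes\Gamma$, and hence the \emph{full monodromy}
\[
T\colon\Upsilon_f\one\to\Upsilon_f\one\otimes\Gamma .
\]

Restrict the universal path and the universal loop to the summand $V$ of $H$. The path gives the null-homotopy of $[t]$ which defines $\kappa$. The loop gives a map $\gamma\colon\one(-1)=V[1]\to\Gamma$. Changing a null-homotopy by a loop adds to the induced map on the cofibre the composition of the loop with the connecting morphism. We orient $\gamma$ so that this reads
\begin{equation}\label{eq:T}
T\circ\kappa=\kappa\otimes1+1\otimes(\gamma\circ b).
\end{equation}

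\begin{thm}\label{thm:int}
Let $\pi\colon Y\to X$ be a resolution of $(f,Z)$ such that $Y$ is strictly semistable, with at most $d+1$ branches through any point. Then $\cP$, $\alpha$, $\beta$ and the isomorphisms of Thm.~\ref{thm:main} are defined over $\Z[1/d!]$. The formula $\var=\beta(-1)\circ\alpha$ thus lifts $\var$ and $N$ to these coefficients, and
\[
T=\sum_{q=0}^d\frac1{q!}\,(\id\otimes\gamma^q)\circ N^q .
\]
\end{thm}

\begin{proof}
We go through the uses of rational coefficients. In Lemma~\ref{lem:purity} take $W'=W=Y$, and use only reduced equations of the branches. No covers, retractions or divisions are then needed. In \eqref{eq:local} we have $m_i=1$ and can take $e=1$. Facts (M2) and (M3) are applied only on open subsets of the $D_J$ and on $X_\sigma\setminus Z$, which are smooth over $k$.

Construction~\ref{const:ab} requires $d!$ to be invertible. The vanishing of $\Sym^aV$ for $2\le a\le d$ requires nothing more. Finally, Prop.~\ref{prop:retract} needs no trace for a resolution. So the proofs of Lemma~\ref{lem:support} and Prop.~\ref{prop:sym}(2)--(3) apply unchanged. They give the isomorphism $\phi\colon\Sym^d\cP\simeq\Upsilon_g\one$, and the isomorphisms $\pi^*$ and $\pi_*$. The operator corresponding to $\pi_{\sigma*}\nu$ rationalizes to $N$, by Prop.~\ref{prop:sym}(1).

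By \eqref{eq:T} and \eqref{eq:toK},
\[
T\circ\phi_1=\phi_1\otimes1+(\phi_1\otimes\gamma)\circ\nu_1 .
\]
Since $T$ is multiplicative, it follows that $T\circ\phi=\sum_{q=0}^d(\phi\otimes\gamma^q)\circ E_q$, where $E_q$ is the $q$th elementary symmetric polynomial in $\nu^{(1)},\dots,\nu^{(d)}$. These operators commute and have square zero, so $q!\,E_q=\nu^q$. Now push forward along $\pi_\sigma$.
\end{proof}

\begin{cor}\label{cor:int}\leavevmode
\begin{enumerate}
\item In characteristic zero, Thm.~\ref{thm:int} applies with $d=n$ to every isolated singularity of relative dimension $n\ge1$, after a base change $t=s^r$.
\item In the situation of Thm.~\ref{thm:B}, suppose that all weights are one. With coefficients in $\Z$, and with respect to the coordinate $s$, we have $o^*\Upsilon_{f_r}\one\simeq h(A)$, $o^!\Upsilon_{f_r}\one\simeq\hc(A)$, and
\[
\var=-\beta_0(-1)\circ\alpha_0,\qquad T=\id\otimes1+(\id\otimes\gamma)\circ N.
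\]
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from the semistable reduction theorem~\cite{KKMS}, whose construction leaves the smooth locus of the family unchanged. In (2), we can take $c=1$ in Prop.~\ref{prop:blowup}. Then $W'=W$ is a $\Gm$-torsor over $Y$, so $Y$ is strictly semistable and $d=1$. The proof of Thm.~\ref{thm:qh}, with $s$ in place of $t$, gives $\partial=\beta_0$ and $\rho=-\alpha_0$ without any division.
\end{proof}

We finish by showing that the denominators in Thm.~\ref{thm:int} are already forced by the $\ell$-adic realization, under which $N$ becomes the logarithm of the monodromy~\cite[\S~11]{Ay14}.

\begin{prop}\label{prop:sharp}
Let $\ell\le d$ be a prime. Consider the strictly semistable family $t=x_0\cdots x_\ell$ over $\mathbb C$, with \'etale nearby cycles $\psi$. The logarithm of the monodromy on $\psi\Q_\ell$ does not come from an endomorphism of $\psi\Z_\ell$.
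\end{prop}

\begin{proof}
Let $1+U$ be the action of a topological generator of inertia. With coefficients in $\Q_\ell$ or $\mathbb F_\ell$, the nearby cycles of a strictly semistable family form a shifted perverse sheaf, in which the kernel of $U^{q+1}$ is the truncation $\tau_{\le q}$~\cite[\S~2]{Sa}. For our family, the top nonzero cohomology sheaf has degree $\ell$. So $U^{\ell+1}=0$ on $\psi\Q_\ell$, and $U^\ell\ne0$ on $\psi\mathbb F_\ell$.

The group $\End(\psi\Z_\ell)$ is torsion-free. Indeed, its $\ell$-torsion is a quotient of $\Hom_{\mathbb F_\ell}(\psi\mathbb F_\ell,\psi\mathbb F_\ell[-1])$, which vanishes by perversity. In the sum
\[
\log(1+U)=\sum_{q=1}^{\ell}(-1)^{q-1}U^q/q,
\]
all terms but the last are integral. If the sum were integral, then $U^\ell$ would be divisible by $\ell$ in $\End(\psi\Z_\ell)$. It would then vanish on $\psi\mathbb F_\ell$, a contradiction.
\end{proof}

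\end{document}
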